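# Closed Nonlinear Equations for the Real-Time Dynamics of a Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bettelheim, Abanov and Wiegmann showed that the overlap of an evolving fermionic coherent state with a boundary state is a τ-function of the modified KP hierarchy. In physical space and time this gives one equation for two functions, which does not determine the evolution. We close it exactly for every coherent state. The amplitudes are precisely the chiral solutions of a vector intermediate nonlinear Schrödinger equation whose shift grows linearly in time, and the Cauchy problem for this equation has a unique global solution. We find the least number of components for each state. It equals one exactly for the states created by a voltage pulse. We also obtain a closed equation of the same type, with finitely many components, for the counting statistics of a non-stationary gas at positive temperature.

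## 1. Introduction

Bettelheim, Abanov and Wiegmann [1] applied the fermionic construction of soliton hierarchies [2] to evolution in real time. They proved that the amplitude of the Orthogonality Catastrophe in a moving coherent state obeys the modified KP (MKP) hierarchy. They later extended the first MKP equation to other matrix elements [3] and to two-point functions with a Gaussian density matrix [4].

That equation links the amplitudes with phase shifts $a$ and $a+1$, so it is one link of an infinite chain. In [4] the chain is truncated by neglecting a modification of the density matrix. For translation-invariant states the outcome is the nonlinear Schrödinger equation known from equilibrium [5]. The Riemann–Hilbert problem of [6] also concerns stationary states. At positive temperature the known equations involve additional variables or a continuum of components [5, 7]. We know of no exact finite closure in $x$ and $t$ for the propagating states that motivated [1].

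Here we give such a closure and determine the states for which it exists. The additional ingredient is the Galilean boost. We first fix notation and recall the result of [1].

### 1.1 Boundary states and the MKP equation

Consider chiral fermions on the unit circle, with current modes $[J_k,J_l]=k\delta_{k+l,0}$. The Fock space $\mathcal F_\alpha$ has charge $J_0=\alpha\in\mathbb C$ and vacuum $|\alpha\rangle$. The boost $U^b$ sends $|\alpha\rangle$ to $|\alpha+b\rangle$ and commutes with $J_k$ for $k\ne0$. With $z=e^{ix}$, put

$$V_a(x)=U^a e^{iax(J_0+a/2)}\exp\Big(a\sum_{k>0}\frac{z^k}{k}J_{-k}\Big)\exp\Big(-a\sum_{k>0}\frac{z^{-k}}{k}J_k\Big).\tag{1}$$

The fermions are $V_1=\sum_pe^{ipx}\psi_p^\dagger$ and $V_{-1}=\sum_pe^{-ipx}\psi_p$, where $p\in\mathbb Z+\frac12+\alpha$ on $\mathcal F_\alpha$. In $|\alpha\rangle$ the modes with $p-\alpha<0$ are filled. In terms of $J(x)=\sum_kJ_{-k}z^k$, the momentum $\sum p\,\psi^\dagger_p\psi_p$ and the energy $\sum p^2\psi_p^\dagger\psi_p$ are

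$$P=\frac12\int_0^{2\pi}:\!J^2\!:\frac{dx}{2\pi},\qquad H=\frac13\int_0^{2\pi}:\!J^3\!:\frac{dx}{2\pi}-\frac{J_0}{12}.\tag{2}$$

These are the standard bosonization formulas [2].

A coherent state with $\langle g|0\rangle=1$ is specified by an arbitrary matrix $A_{pq}$, with half-integer $p>0>q$. The amplitude of [1] is

$$\tau_a(x,t)=\langle g|e^{iPx-iHt}|B_a\rangle,\qquad \langle g|=\langle0|e^{\sum A_{pq}\psi_q^\dagger\psi_p},\qquad |B_a\rangle=e^{a\sum_{k>0}J_{-k}/k}|0\rangle .\tag{3}$$

We work in the frame of the Fermi point, and our index $a$ is the $a+m$ of [1]. As shown there,

$$\tau_a=\sum_{N\ge0}\ \sum_{\substack{p_1<\dots<p_N\\ q_1<\dots<q_N}}\det A_{p_iq_j}\,\det B_a(p_i,q_j)\;e^{\,i\sum_i[(p_i-q_i)x-(p_i^2-q_i^2)t]},\tag{4}$$

$$B_a(p,q)=\langle0|\psi_q^\dagger\psi_p|B_a\rangle=\frac{a}{p-q}\,\frac{(1+a)_k}{k!}\,\frac{(1-a)_l}{l!},\qquad k=p-\tfrac12,\quad l=-q-\tfrac12,\tag{5}$$

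where $(c)_k=c(c+1)\cdots(c+k-1)$. Thus $\tau_a$ is a formal series in $z$ whose coefficients are trigonometric polynomials in $t$. In Hirota's notation, the MKP equation of [1] is

$$\big(iD_t+D_x^2-i(2a+1)D_x\big)\,\tau_{a+1}\cdot\tau_a=0.\tag{6}$$

Equation (6) is not an evolution equation. Appendix A shows that no finite set of amplitudes $\tau_{a_i}(x,0)$ determines its own future for general $g$. It also shows that the particle-hole reduction proposed in [1] does not remove this freedom.

### 1.2 The closed equation

To each coherent state we attach the matrix

$$C_{pq}=A_{p+1,q}-A_{p,q-1}-A_{p,-1/2}\,A_{1/2,q}.\tag{7}$$

It measures how much the state changes under a boost. For $0\le r\le\infty$, consider the following system for a function $w$ and pairs $Q_j,\tilde Q_j$, $0\le j\le r$:

$$i\partial_tQ_j+\partial_x^2Q_j+2w_xQ_j=0,\qquad -i\partial_t\tilde Q_j+\partial_x^2\tilde Q_j+2w_x\tilde Q_j=0,\tag{8}$$

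$$w(x+t,t)-w(x-t,t)=ia\Big[1-e^{ix}\sum_{j=0}^rQ_j(x-t,t)\,\tilde Q_j(x+t,t)\Big].\tag{9}$$

Put $b=a+\frac12$ and $\tilde b=a-\frac12$. We call a solution *chiral* if it is a formal series of the form

$$\begin{gathered}
w=\sum_{n\ge1}w_nz^n,\qquad Q_0=e^{-ibx-ib^2t}\Big(1+\sum_{n\ge1}Q_{0n}z^n\Big),\qquad \tilde Q_0=e^{i\tilde bx+i\tilde b^2t}\Big(1+\sum_{n\ge1}\tilde Q_{0n}z^n\Big),\\
Q_j=e^{-ix/2}\sum_{n\ge1}Q_{jn}z^n,\qquad \tilde Q_j=e^{-ix/2}\sum_{n\ge1}\tilde Q_{jn}z^n\qquad(j\ge1),
\end{gathered}\tag{10}$$

with coefficients that are $C^1$ functions of $t\in\mathbb R$. If $r=\infty$, we require for each $n$ that only finitely many $Q_{jn}$ be nonzero.

**Theorem 1.** *Let $a\in\mathbb C\setminus\mathbb Z$.*

*(i) For every coherent state with $\operatorname{rank}C\le r$, the functions*

$$w=\partial_x\log\tau_a,\qquad Q_0=e^{-ibx-ib^2t}\,\frac{\tau_{a+1}}{\tau_a},\qquad \tilde Q_0=e^{i\tilde bx+i\tilde b^2t}\,\frac{\tau_{a-1}}{\tau_a},\tag{11}$$

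*together with the $r$ pairs (22) below, form a chiral solution of (8), (9).*

*(ii) Arbitrary values of $Q_0,\dots,Q_r$ and $\tilde Q_1,\dots,\tilde Q_r$ at $t=0$, of the form (10), extend to exactly one chiral solution for all real $t$.*

*(iii) The function $w$ of any chiral solution equals $\partial_x\log\tau_a$ for exactly one coherent state, and this state has $\operatorname{rank}C\le r$. Hence $1+\operatorname{rank}C$ is the least number of pairs that describes a given state.*

*(iv) One pair suffices if and only if $\langle g|=\langle0|\exp\sum_{k>0}\phi_kJ_k$. In this case $\tau_a(x,0)=e^{a\phi(x)}$, where $\phi=\sum\phi_kz^k$.*

The states in (iv) are those created by a voltage pulse of arbitrary profile. For them (9) reads

$$\tau_{a+1}(x-t)\,\tau_{a-1}(x+t)=\Big(1+\frac iaD_x\Big)\,\tau_a(x+t)\cdot\tau_a(x-t).\tag{12}$$

So (12) and two copies of (6) determine $\tau_{a-1},\tau_a,\tau_{a+1}$ from the profile $\phi$.

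The system (8), (9) is integrable. For $t>0$, write

$$w=\frac{\hat w}{t}+\frac{iax}{2t},\qquad Q_j=t^{-a-1/2}e^{ix^2/4t}\,\hat Q_j,\qquad \tilde Q_j=t^{a-1/2}e^{-ix^2/4t}\,\check Q_j ,$$

where $\hat w,\hat Q_j,\check Q_j$ depend on $X=x/t$ and $s=-1/t$. Then (8) keeps its form, and (9) becomes

$$\hat w(X+1)-\hat w(X-1)=-ia\sum_j\hat Q_j(X-1)\,\check Q_j(X+1).$$

This is the differential-difference form of Pelinovsky's intermediate nonlinear Schrödinger (INLS) equation [8, 9], with several components and imaginary depth.

### 1.3 Positive temperature

The second result concerns an observable of an infinite gas on the line, with one-particle Hamiltonian $-\partial_x^2$. Take the number-conserving Gaussian state with one-body density matrix

$$\varrho=\sum_{j=1}^Nf_j\,n_j(-i\partial_x)\,\bar f_j,\qquad n_j(p)=\frac1{1+e^{(p-\mu_j^+)/T}}-\frac1{1+e^{(p-\mu_j^-)/T}},\qquad \mu_j^-<\mu_j^+ .\tag{13}$$

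Each $n_j$ is a Fermi sea whose two edges have thermal width $T$ in momentum. The functions $f_j(x)$ are smooth and bounded together with all their derivatives. They have limits as $x\to+\infty$ and obey $\sum|f_j|^2\le1$.

A voltage pulse corresponds to $N=1$ and $|f_1|=1$. Larger $N$ describes one wire after it has been mixed with others that have different Fermi points.

Let $\mathcal N$ be the number of particles in $[x,x+\ell]$ at time $t$, and let $\chi(x,t)=\langle(1+\gamma)^{\mathcal N}\rangle$. This is the equal-time correlator of two non-chiral vertex operators. Put

$$\sigma=\operatorname{diag}(-1,1),\qquad \Lambda=\operatorname{diag}(1,e^{\pi T\ell}),\qquad \Sigma=\operatorname{diag}(\mathbf 1_N,-\mathbf 1_N).$$

**Theorem 2.** *Fix $T,\ell,t_*>0$. Let $\gamma$ be real and sufficiently small, and let $0<t\le t_*$. There exist a $2\times2N$ matrix $\mathbf Q(x,t)$ and a $2\times2$ matrix $\mathbf W(\zeta,t)$ with the following properties.*

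*The matrix $\mathbf W$ is bounded and holomorphic in the strip $|\operatorname{Im}\zeta|<2\pi Tt$, is continuous up to its edges, and has a limit as $\zeta\to+\infty$ along the real axis. With $\mathbf W^\pm(x)=\Lambda^{\pm1}\mathbf W(x\pm2\pi iTt)\Lambda^{\mp1}$,*

$$i\mathbf Q_t+\mathbf Q_{xx}+2\mathbf W^+_x\sigma\mathbf Q=0,\qquad \mathbf W^+-\mathbf W^-=-i\gamma T\,\mathbf Q\Sigma\mathbf Q^\dagger,\tag{14}$$

$$\partial_x\log\chi=\operatorname{tr}\sigma\mathbf W(x).\tag{15}$$

*The second equation in (14) determines $\mathbf W_x$ from $\mathbf Q$ at the same instant. Thus (14) is a closed evolution equation for $\mathbf Q$.*

This is a matrix INLS equation whose real depth is proportional to $Tt$. Since $\chi$ is entire in $\gamma$, small $\gamma$ already contains the whole distribution of $\mathcal N$.

Several ingredients come from earlier work. Tutiya obtained INLS as a reduction of the two-component KP hierarchy [9]. Comparing two planes of the Grassmannian through their intersection follows Helminck and van de Leur [10], and $\operatorname{rank}C$ is an analogue of the displacement rank of [11]. Series like (4) are studied in [12], where Okounkov trades a shift of the charge for a rescaling of the expansion variable. The resolvent calculation in Sec. 4 is the usual dressing argument [13]. Dai and Sheng [14] recently reduced Fredholm determinant solutions of MKP to local equations, using other constraints.

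## 2. Hirota identities and the Galilean boost

We prove part (i) by taking matrix elements of three operator identities. The identities themselves are derived at the end of the section.

### Operator identities

Let $V_a=V_a(x,t)=e^{-iHt}V_a(x)e^{iHt}$. On $\mathcal F_\alpha\otimes\mathcal F_\beta$ with $\alpha-\beta\in\mathbb Z$, define

$$S=\sum_p\psi_p^\dagger\otimes\psi_p=\int_0^{2\pi}V_1(y)\otimes V_{-1}(y)\,\frac{dy}{2\pi}.$$

Hirota derivatives of operators are taken in the tensor product, so that $D_xX\cdot Y=X_x\otimes Y-X\otimes Y_x$. Then

$$D_xV_a\cdot V_a=ia\,[S,\,V_{a-1}\otimes V_{a+1}],\tag{16}$$

$$(iD_t-D_x^2)\,V_a\cdot V_{a+1}=2a(a+1)\,\{S,\,V_{a-1}\otimes V_{a+2}\},\tag{17}$$

$$U^{-1}V_a(x,t)\,U=e^{ia(x-t)}\,V_a(x-2t,t).\tag{18}$$

Acting on a vacuum, $V_a$ produces a formal series in $z$ whose coefficients have finite energy. All sums below are therefore finite at each order in $z$.

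### The action of $S$ on states

Commuting a fermion through the exponential in (3) gives, for $p>0>q$,

$$\langle g|\psi_p^\dagger=\sum_{q'<0}A_{pq'}\langle g|\psi_{q'}^\dagger,\qquad \langle g|\psi_q=-\sum_{p'>0}A_{p'q}\langle g|\psi_{p'} .$$

Substituting these in $S$, and using $U^{-1}\psi_s=\psi_{s-1}U^{-1}$, we find

$$\big(\langle g|\otimes\langle g|\big)S=0,\qquad \big(\langle g|\otimes\langle g|U^{-1}\big)S=\sum_{p>0>q}C_{pq}\,\langle g|\psi_q^\dagger\otimes\langle g|\psi_pU^{-1}.\tag{19}$$

In the second formula, the modes $s>1$, $s<0$ and $s=\frac12$ of $S$ produce the three terms of (7), in that order.

On the vacua,

$$S\,|\alpha\rangle\otimes|\alpha\rangle=S\,|\alpha+1\rangle\otimes|\alpha\rangle=0,\qquad S\,|\alpha\rangle\otimes|\alpha+1\rangle=|\alpha+1\rangle\otimes|\alpha\rangle .\tag{20}$$

### Proof of Theorem 1 (i)

By (1) and (2),

$$F_a:=\langle g|V_a(x,t)|-a\rangle=e^{-ia^2x/2-i(a^3/3-a/12)t}\,\tau_a .\tag{21}$$

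Hence (11) says that $Q_0=F_{a+1}/F_a$ and $\tilde Q_0=F_{a-1}/F_a$.

Factor $C_{pq}=\sum_{j=1}^ru_j(p)v_j(q)$. If $r=\infty$, take $u_j(p)=\delta_{p,j-1/2}$. Define

$$Q_j=\frac1{F_a}\sum_{p>0}u_j(p)\,\langle g|\psi_pV_{a+1}|-a\rangle,\qquad \tilde Q_j=-\frac1{F_a}\sum_{q<0}v_j(q)\,\langle g|\psi_q^\dagger V_{a-1}|-a\rangle .\tag{22}$$

Conservation of momentum shows that these series have the form (10).

The operator $S$ anticommutes with $1\otimes\psi_p$ and with $\psi_q^\dagger\otimes1$. By (19) it therefore annihilates $\langle g|\otimes\langle g|\psi_p$ and $\langle g|\psi_q^\dagger\otimes\langle g|$, as well as $\langle g|\otimes\langle g|$.

Take the matrix elements of (17) between the following pairs of states:

- $\langle g|\otimes\langle g|$ and $|-a\rangle\otimes|-a-1\rangle$;
- $\langle g|\otimes\langle g|\psi_p$ and $|-a\rangle\otimes|-a\rangle$.

In both cases $S$ annihilates the bra and the ket, so the right side vanishes. We obtain

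$$(iD_t-D_x^2)\,F_a\cdot(Q_jF_a)=0,\qquad 0\le j\le r.$$

Division by $-F_a^2$ gives the first equation in (8). For $j=0$ this is (6).

Next use (17) with $a$ replaced by $a-1$. Take it between $\langle g|\otimes\langle g|$ and $|1-a\rangle\otimes|-a\rangle$, and between $\langle g|\psi_q^\dagger\otimes\langle g|$ and $|-a\rangle\otimes|-a\rangle$. This gives $(iD_t-D_x^2)(\tilde Q_jF_a)\cdot F_a=0$, which is the second equation in (8).

Finally take (16) between $\langle g|\otimes\langle g|U^{-1}$ and $|-a\rangle\otimes|1-a\rangle$. By (18), the left side is

$$e^{ia(x-t)}F_a(x)F_a(x-2t)\,\big[w(x)-w(x-2t)-ia\big].$$

On the right, $S$ acts on the bra by (19), which produces the terms $j\ge1$ below. It acts on the ket by (20), which produces the term $j=0$. Applying (18) in the second tensor factor, the right side is

$$-ia\,e^{i(a+1)(x-t)}F_a(x)F_a(x-2t)\sum_{j=0}^r\tilde Q_j(x)\,Q_j(x-2t).$$

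Equating the two expressions and replacing $x$ by $x+t$ gives (9). ∎

### Derivation of the identities (16)–(18)

Since $S$ commutes with $H\otimes1+1\otimes H$, it suffices to prove (16) and (17) at $t=0$. Inside a normal-ordered product, we let $J_0$ mean the average of the charges on its two sides. With this convention (1) gives

$$V_c(y)V_d(x)=e^{icd(y-x)/2}\big(1-e^{-i(y-x)}\big)^{cd}:\!V_c(y)V_d(x)\!:,\qquad \operatorname{Im}(y-x)<0.\tag{23}$$

Let $n$ be a positive integer, and put $M(y)=\;:\!V_1(y)V_c(x)\!:\otimes:\!V_{-1}(y)V_{c+n}(x)\!:$. Its matrix elements are entire in $y$.

By (23), $S(V_c\otimes V_{c+n})$ and $(-1)^n(V_c\otimes V_{c+n})S$ are integrals of the same periodic function. The first contour passes below $y=x$ and the second passes above it. Therefore

$$S(V_c\otimes V_{c+n})-(-1)^n(V_c\otimes V_{c+n})S=i\operatorname*{Res}_{y=x}\frac{M(y)}{\big(2i\sin\frac{y-x}2\big)^n}.\tag{24}$$

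Write $\Delta=J\otimes1-1\otimes J$, so that $M'=i:\!\Delta M\!:$. With $c=a-1$, the right side of (24) equals

$$\begin{aligned}
n=2:&\quad -iM'(x)=\;:\!\Delta\,V_a\otimes V_a\!:\,,\\
n=3:&\quad -\tfrac12M''(x)-\tfrac18M(x)=\tfrac12:\!\big(\Delta^2-i\Delta'-\tfrac14\big)V_a\otimes V_{a+1}\!:.
\end{aligned}\tag{25}$$

Since $\partial_xV_a=ia:\!JV_a\!:$, the first line is (16).

For (17) we need the equation of motion of $V_a$ (cf. [3, 4]). The contraction of $J(y)$ with $V_a(x)$ is $\frac a{2i}\cot\frac{y-x}2$. The same contour argument applied to (2) gives

$$\begin{aligned}
i\partial_tV_a=[H,V_a]&=\frac i3\operatorname*{Res}_{y=x}:\!\Big(J(y)+\frac a{2i}\cot\frac{y-x}2\Big)^3V_a\!:-\frac a{12}V_a\\
&=\;:\!\Big(aJ^2-ia^2J'+\frac{a^3-a}{12}\Big)V_a\!:.
\end{aligned}$$

Also $\partial_x^2V_a=\;:\!(-a^2J^2+iaJ')V_a\!:$. It follows that

$$\begin{aligned}
(i\partial_t-\partial_x^2)V_a&=a(a+1):\!\big(J^2-iJ'+\tfrac{a-1}{12}\big)V_a\!:,\\
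(-i\partial_t-\partial_x^2)V_{a+1}&=a(a+1):\!\big(J^2+iJ'-\tfrac{a+2}{12}\big)V_{a+1}\!:,\\
2\,\partial_xV_a\otimes\partial_xV_{a+1}&=-2a(a+1):\!JV_a\!:\otimes:\!JV_{a+1}\!:.
\end{aligned}$$

These three contributions to the left side of (17) add up to $2a(a+1)$ times the second line of (25). This proves (17).

Lastly, (2) gives $U^{-1}PU=P+J_0+\frac12$ and $U^{-1}HU=H+2P+J_0+\frac14$. We have $V_a(x,t)=e^{iPx-iHt}V_a(0)e^{-iPx+iHt}$, where $V_a(0)$ commutes with $U$ and raises $J_0$ by $a$. This proves (18).

## 3. The Cauchy problem and its solutions

We now prove parts (ii)–(iv). The difference operator in (9) degenerates on the $n$-th harmonic whenever $\sin nt=0$, in particular at $t=0$. Uniqueness therefore needs an argument.

### Uniqueness

At $t=0$, equation (9) reads $e^{ix}\sum_jQ_j\tilde Q_j=1$. So the data in (ii) also fix $\tilde Q_0(x,0)$.

Take two chiral solutions with the same data, and suppose their coefficients in (10) agree below order $n$. For $j\ge1$, equation (8) is a linear ODE for $Q_{jn}$ or $\tilde Q_{jn}$ whose source contains only lower orders. These coefficients therefore agree. The terms $j\ge1$ enter (9) at order $n$ only through lower orders.

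Let $\xi,\tilde\xi,\eta$ be the differences between the two values of $Q_{0n},\tilde Q_{0n},w_n$. Then

$$\dot\xi=in(2b-n)\xi-2n\eta,\qquad \dot{\tilde\xi}=in(2\tilde b+n)\tilde\xi+2n\eta,\qquad 2\eta\sin nt=-aY,\tag{26}$$

where $Y=\xi e^{-int}+\tilde\xi e^{int}$. When we differentiate $Y$, the third equation cancels the terms containing $\eta$:

$$\dot Y=in^2\big(\tilde\xi e^{int}-\xi e^{-int}\big).\tag{27}$$

Suppose $\xi=\tilde\xi=0$ at some time $t_0$. Let $m$ be the maximum of $|\eta|$ on $|t-t_0|\le\varepsilon$. For small $\varepsilon$ the following estimates hold on this interval, with constants independent of $\varepsilon$.

By (26), $|\xi|+|\tilde\xi|\le c_1m|t-t_0|$. By (27), $|Y|\le c_2m|t-t_0|^2$. Moreover $|\sin nt|\ge c_3|t-t_0|$ with $c_3>0$, whether or not $\sin nt_0$ vanishes.

The third equation in (26) now gives $m\le c_4\varepsilon m$. Hence $m=0$ for small $\varepsilon$, and $\xi=\tilde\xi=0$ near $t_0$.

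The set where $\xi=\tilde\xi=0$ is thus open and closed, and it contains $t=0$. So $\xi,\tilde\xi,\eta$ vanish identically. Induction on $n$ proves uniqueness.

### Existence

We show that every initial datum comes from a coherent state. Choose arbitrary numbers $h_n$, $u_j(n-\frac12)$ and $v_j(\frac12-n)$, and assign them degree $n$. Define $A$ recursively by

$$A_{n-1/2,-1/2}=h_n,\qquad A_{p,q-1}=A_{p+1,q}-A_{p,-1/2}A_{1/2,q}-\sum_ju_j(p)v_j(q).\tag{28}$$

Then $C=\sum_ju_jv_j$, and $A_{pq}$ equals $h_{p-q}$ plus a polynomial in parameters of lower degree.

The solution given by part (i) has initial values

$$\begin{aligned}
Q_{0n}(0)&=h_n+\dots,\\
Q_{jn}(0)&=\frac{(1+a)_{n-1}}{(n-1)!}\,u_j(n-\tfrac12)+\dots,\\
\tilde Q_{jn}(0)&=-\frac{(1-a)_{n-1}}{(n-1)!}\,v_j(\tfrac12-n)+\dots,
\end{aligned}\tag{29}$$

where the dots denote polynomials in parameters of degree less than $n$. The first line follows from $\sum_{p-q=n}B_a(p,q)=\langle0|J_n|B_a\rangle=a$. The other two follow from a special case of (23):

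$$\langle0|V_{\mp1}(y)V_{a\pm1}(0)|-a\rangle=e^{-iy/2}(1-e^{-iy})^{-1\mp a}.$$

For $a\notin\mathbb Z$ the leading coefficients in (29) are nonzero. Hence (29) can be solved degree by degree for any initial data.

If $r=\infty$, the finiteness condition on the $Q_{jn}(0)$ passes to the $u_j$, because $Q_j$ depends on $u_j$ linearly and triangularly. This proves (ii).

### The least number of components

By existence and uniqueness, every chiral solution comes from a state with $\operatorname{rank}C\le r$. It remains to show that $w$ determines the state.

The function $w$ determines $\tau_a$, whose constant term is $1$. By (4), the coefficient of $z^n$ in $\tau_a$ is

$$\sum_{p-q=n}A_{pq}B_a(p,q)\,e^{-in(p+q)t}+\dots,$$

where the dots involve only entries with $p-q<n$. The displayed frequencies are distinct, and $B_a(p,q)\ne0$ by (5). So $\tau_a$ determines $A$ by induction on $n$. This proves (iii).

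### Voltage pulses

Let $\langle g|=\langle0|\exp\sum_{k>0}\phi_kJ_k$. Each $J_k$ with $k>0$ commutes with $U$, and $J_k\otimes1+1\otimes J_k$ commutes with $S$. Since $(\langle0|\otimes\langle1|)S=0$, the left side of the second formula in (19) vanishes. Pairing that formula with $\psi_q|0\rangle\otimes U\psi_p^\dagger|0\rangle$ gives $C_{pq}=0$.

For these states $1+\sum h_nz^n=e^{\phi}$, so the $h_n$ can take any values. By (28), the condition $C=0$ and the $h_n$ determine $A$. Hence no other state has $C=0$. The formula $\tau_a(x,0)=e^{a\phi}$ follows from the current algebra. This proves (iv) and completes the proof of Theorem 1. ∎

For an analytic pulse the series converge. Suppose that $\sum k|\phi_k|^2\rho^{2k}<\infty$ for some $\rho>1$. We have

$$\|\rho^Pg\|^2=\exp\sum_k k|\phi_k|^2\rho^{2k},\qquad \|s^PB_a\|^2=(1-s^2)^{-|a|^2}\quad(0<s<1),$$

and $|H|\le P^2$ on $\mathcal F_0$. By the Cauchy–Schwarz inequality, (4) and all its derivatives converge for $|z|<\rho$ and all real $t$. The bilinear equations (6) and (12) then hold pointwise for all real $x$ and $t$.

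### A one-phase solution

Let $A_{1/2,-1/2}=c\ne0$ be the only nonzero entry of $A$, so that $\tau_a=1+acz$. The only nonzero entry of $C$ is $C_{1/2,-1/2}=-c^2$, so two pairs are needed. Formula (22) gives

$$Q_1=\frac{e^{ix/2-it/4}}{\tau_a},\qquad \tilde Q_1=\frac{c^2e^{ix/2+it/4}}{\tau_a}.$$

The two sides of (12) now differ: their $z^2$ terms are $(a^2-1)c^2z^2$ and $a^2c^2z^2$. The term $j=1$ of (9) supplies exactly the missing $c^2z^2$.

## 4. Counting statistics at positive temperature

We turn to Theorem 2. The role of $U$ is now played by the imaginary boost $p\to p+2\pi iT$. It leaves the occupations (13) unchanged, but it crosses their poles.

### The kernel and its continuation

Write $f_j(x,t)=e^{it\partial_x^2}f_j$. This is the convolution of $(1-\partial_x^2)f_j$ with the function whose Fourier transform is $e^{-itk^2}/(1+k^2)$. That transform is bounded in $H^1$ for $0\le t\le t_*$, so the function is bounded in $L^1$. Hence $f_j(x,t)$ and its derivatives are bounded for these times, and $f_j(x,t)\to f_j(+\infty)$ as $x\to+\infty$.

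The functions

$$\varphi_j(x,s,t)=e^{isx-is^2t}f_j(x-2st,t)$$

solve the free Schrödinger equation. For $|\kappa|<\pi T$ and $y,y'\in[0,\ell]$, set

$$K^\kappa(y,y')=\sum_j\int\frac{ds}{2\pi}\,n_j(s+i\kappa)\,\varphi_j(x+y,s,t)\,\overline{\varphi_j(x+y',s,t)} .\tag{30}$$

The kernel $K^0$ is the evolved density matrix restricted to the window. The determinant formula for Gaussian states [15] gives $\chi=\det(1+\gamma K^0)$ on $L^2(0,\ell)$.

Shifting $s$ by $x/2t$ in (30) shows that

$$K^\kappa(y,y')=e^{\kappa(y-y')}\,\mathcal K_{x+2i\kappa t}(y,y'),\tag{31}$$

where

$$\mathcal K_\zeta(y,y')=\sum_j\int\frac{ds}{2\pi}\,n_j\Big(s+\frac\zeta{2t}\Big)e^{i(s+\zeta/2t)(y-y')}f_j(y-2st,t)\,\overline{f_j(y'-2st,t)} .$$

The kernel $\mathcal K_\zeta$ is holomorphic for $|\operatorname{Im}\zeta|<2\pi Tt$.

Each $n_j$ decays exponentially at infinity. On the lines $\operatorname{Im}s=\pm\pi T$ it has only simple poles, located at real part $\mu_j^+$ and $\mu_j^-$. The other factor in (30) is smooth, and it is bounded together with its $s$-derivative, uniformly in $x,y,y'$ and $t\le t_*$. Its higher derivatives grow at most polynomially in $s$.

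By the Plemelj formulas, $K^\kappa$ is therefore uniformly bounded and has smooth limits $K^\pm$ as $\kappa\to\pm\pi T$. Near its poles, the step $1/(1+e^{(s+i\kappa-\mu)/T})$ tends to $-T/(s-\mu\mp i0)$. Hence

$$K^+(y,y')-K^-(y,y')=-iT\,\Phi(y)\Sigma\Phi(y')^\dagger,\qquad K^-(y,y')=\overline{K^+(y',y)} .\tag{32}$$

Here $\Phi(y)$ is the row formed by the $N$ functions $\varphi_j(x+y,\mu_j^+,t)$, followed by the $N$ functions $\varphi_j(x+y,\mu_j^-,t)$.

### The jump of the resolvent

Choose $\gamma$ so that $|\gamma|\ell\sup|\mathcal K_\zeta|<1$, and put $y_1=0$, $y_2=\ell$. Define $\mathbf W_{\alpha\beta}(\zeta)$ as the kernel of $\gamma\mathcal K_\zeta(1+\gamma\mathcal K_\zeta)^{-1}$ at $(y_\alpha,y_\beta)$.

The Neumann series converges uniformly, so $\mathbf W$ is bounded, holomorphic and continuous up to the edges of the strip. Dominated convergence in (30) gives its limit at $+\infty$. The usual formula for the derivative of a Fredholm determinant with respect to its endpoints is (15).

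Let

$$G^\pm=\gamma K^\pm(1+\gamma K^\pm)^{-1},\qquad Q=(1+\gamma K^+)^{-1}\Phi,$$

and let $\mathbf Q$ be the matrix with rows $Q(y_1)$ and $Q(y_2)$. By (31), $\mathbf W^\pm_{\alpha\beta}=G^\pm(y_\alpha,y_\beta)$. The resolvent identity reads

$$G^+-G^-=\gamma(1+\gamma K^+)^{-1}(K^+-K^-)(1+\gamma K^-)^{-1}.$$

Inserting (32) gives the second equation in (14).

### The evolution equation

Write $K=K^+$, $G=G^+$ and $\mathcal L=i\partial_t+\partial_x^2$. By (30),

$$K_x=(\partial_y+\partial_{y'})K,\qquad \mathcal LK=2\partial_{y'}K_x,\qquad \Phi_x=\Phi_y,\qquad \mathcal L\Phi=0.$$

Square brackets below denote the value at $y'=\ell$ minus the value at $y'=0$. Apply $\partial_x-\partial_y$ to $(1+\gamma K)Q=\Phi$ and integrate by parts. This gives

$$Q_x-Q_y=-[G(y,y')Q(y')].$$

Applying $\mathcal L$ instead, and integrating by parts again, gives

$$\begin{aligned}
(1+\gamma K)\mathcal LQ&=-2\gamma\,[K_x(y,y')Q(y')]-2\gamma K_x(Q_x-Q_y)\\
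&=-2\gamma\,[(K_x-K_xG)(y,y')\,Q(y')].
\end{aligned}$$

Differentiating $(1+\gamma K)G=\gamma K$ yields $(1+\gamma K)G_x=\gamma(K_x-K_xG)$. Therefore

$$\mathcal LQ+2\,[G_x(y,y')Q(y')]=0.$$

At $y=0$ and $y=\ell$ this is the first equation in (14).

### Closure

Suppose that two matrices with the analytic properties stated in Theorem 2 have the same jump $\mathbf W^+-\mathbf W^-$. Let $E(\zeta)$ be the $(\alpha,\beta)$ entry of their difference, and put $d=y_\alpha-y_\beta$.

The function $e^{-id\zeta/2t}E(\zeta)$ takes equal values on the two edges of the strip. It extends periodically to a bounded entire function, so it is constant. Thus $E=c\,e^{id\zeta/2t}$.

If $d\ne0$, the existence of a limit at $+\infty$ forces $c=0$. If $d=0$, then $E$ is constant. In both cases $E'=0$, so the jump determines $\mathbf W_x$. This completes the proof of Theorem 2. ∎

## 5. Conclusion

The MKP equation of [1] follows from the bilinear identity for two copies of the same state. Applying the identity to a state and its Galilean boost gives the further relation (9). Together they form a closed integrable equation in one space dimension, whose chiral solutions are exactly the amplitudes of coherent states. The rank of the matrix (7) counts the components, and voltage pulses form the scalar case.

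At positive temperature the boost is imaginary. The counting statistics then obeys a matrix INLS equation with depth proportional to $Tt$.

The second result is less complete than the first. We have not proved uniqueness for the Cauchy problem of (14). The proof also uses the periodicity of the occupations (13), which treat the energy as linear near each Fermi point, although the dynamics keeps the full curvature. Correlators at unequal times are not covered, because the boost then shifts the two points by different amounts.

## Appendix A. Amplitudes and particle-hole symmetry do not close the MKP equation

**Proposition.** *For $n\ge1$, let $\pi_n(a)$ be any polynomial of degree at most $n$ with $\pi_n(0)=0$. There is exactly one coherent state with $\tau_a(x,0)=1+\sum_n\pi_n(a)z^n$ for all $a$.*

*Proof.* By (5), the $n$ polynomials $B_a(p,q)$ with $p-q=n$ have degree $n$ and vanish at $a=0$. At a positive integer $a=m\le n$, those with $l\ge m$ vanish and the one with $l=m-1$ does not. They are therefore independent, and they form a basis of the polynomials of degree at most $n$ that vanish at $0$.

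The remaining contributions to $z^n$ in (4) lie in the same space and involve only entries with $p-q<n$. So $A$ is determined uniquely, degree by degree. ∎

Given non-integers $a_1,\dots,a_k$, choose

$$\tau_a(x,0)=1+a\prod_{i=1}^k(a-a_i)\,z^{k+1}.$$

This state has the same initial values $\tau_{a_i}=1$ as the vacuum. Since $\tau_{a_i}(x,t)$ determines the state (Sec. 3), each of these amplitudes evolves differently from that of the vacuum. So no finite set of amplitudes determines its own evolution for all coherent states.

The appendix of [1] proposes to close (6) at $a=-\frac12$ by imposing the symmetry $A_{pq}=-\overline{A_{-q,-p}}$. This expresses $\tau_{1/2}$ through $\tau_{-1/2}$, but it does not fix the evolution, as we now show.

By (5), $B_{-a}(p,q)=-B_a(-q,-p)$. Hence the map $A_{pq}\mapsto-\overline{A_{-q,-p}}$ replaces $\pi_n(a)$ by $\overline{\pi_n(-\bar a)}$. The data

$$\tau_a(x,0)=1+ia\big(a^2-\tfrac14\big)z^3$$

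are invariant under this replacement. By the uniqueness in the Proposition, the corresponding state has the required symmetry. Its lowest nonzero entries are

$$A_{5/2,-1/2}=A_{1/2,-5/2}=\frac{3i}4,\qquad A_{3/2,-3/2}=-\frac{9i}4 .$$

Like the vacuum, this state has $\tau_{\pm1/2}(x,0)=1$. At later times, however,

$$\tau_{1/2}(x,t)=1+\frac{3i}{64}\big(5e^{-6it}+e^{6it}-6\big)z^3+O(z^4).$$
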